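\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Conv}{\textup{Conv}}

\title{Counting Triangulations and other Crossing-Free Structures\\ by Cutting along Shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane. Alvarez, Bringmann, Ray, and Seidel showed that the numbers of triangulations, crossing-free matchings, and crossing-free spanning trees of $P$ can be approximated within a factor of $2^{O(n^{3/4}\sqrt{\log n})}$ in time $2^{O(\sqrt n\log n)}$. By a considerably longer argument, Marx and Miltzow later computed the exact numbers within the same time bound. We give a short and elementary proof of the exact result, and hence of the approximate one. The algorithm is a single dynamic program over simple polygons with $O(\sqrt n)$ vertices, in which triangulations are grouped according to their shortest paths between boundary vertices. It needs no separator theorem, no decomposition into layers, and no analysis of over-counting.
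\end{abstract}

\section{Introduction}

Given a set $P$ of $n$ points in the plane, we call a graph on $P$ a crossing-free structure if drawing its edges as straight segments yields a plane graph. We write $\F_X(P)$ for the set of such structures of type $X$, where $X$ stands for triangulations, matchings, or spanning trees. We are interested in the time needed to compute $|\F_X(P)|$.

Triangulations have received the most attention. They can be listed by the reverse search of D.~Avis and K.~Fukuda~\cite{AF}, but a set in general position has between $\Omega(2.43^n)$~\cite{SSW} and $O(30^n)$~\cite{SS} of them. S.~Ray and R.~Seidel~\cite{RS} gave a dynamic program that repeatedly removes a triangle at the boundary of a polygon, without a bound on its running time. V.~Alvarez and R.~Seidel~\cite{AS} then achieved time $O(2^n n^2)$.

Sub-exponential time was first reached, at the price of exactness, by V.~Alvarez, K.~Bringmann, S.~Ray, and R.~Seidel~\cite{ABRS}. Their algorithm tries all candidates for a balanced cycle separator~\cite{Miller} and recurses on polygons with holes. A triangulation can have many separators, so they switch to an exact algorithm on small sub-problems and bound the accumulated over-counting by a recurrence. In time $2^{O(\sqrt n\log n)}$ they obtain a number $\Lambda$ with
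\begin{equation}\label{eq:approx}
|\F_X(P)|\le\Lambda\le 2^{O(n^{3/4}\sqrt{\log n})}\,|\F_X(P)|.
\end{equation}
M.~Karpinski, A.~Lingas, and D.~Sledneu~\cite{KLS} approximate the number of triangulations within the weaker factor $2^{\varepsilon n}$ in quasi-polynomial time. Finally, D.~Marx and T.~Miltzow~\cite{MM} count exactly in time $n^{O(\sqrt n)}$, which is still the best known bound, see~\cite{Rote}. They make separators unique by decomposing a triangulation into nested cactus layers, and they combine two kinds of separators and two kinds of sub-problems in one dynamic program.

For matchings and spanning trees, single-exponential algorithms are due to M.~Wettstein~\cite{Wettstein}. Both~\cite{ABRS} and~\cite{MM} cover these structures as well, by counting annotated constrained Delaunay triangulations, a method introduced in~\cite{ABCR}.

\subsection{Our contribution}

We give a new and much shorter proof of the following theorem.

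\begin{theorem}\label{thm:main}
For every set $P$ of $n$ points in the plane, the numbers of triangulations, of crossing-free matchings, and of crossing-free spanning trees of $P$ can be computed exactly, by a deterministic algorithm, in time $2^{O(\sqrt n\log n)}$.
\end{theorem}

Taking $\Lambda=|\F_X(P)|$ gives the main theorem of~\cite{ABRS}, including the bound~\eqref{eq:approx} and the whole trade-off between time and approximation ratio stated there. Theorem~\ref{thm:main} itself is due to Marx and Miltzow~\cite{MM}; our contribution is the proof.

Its starting point is that separators do not have to be balanced, as long as the boundaries of the pieces stay short. A triangulated polygon either has a shortcut between two boundary vertices, and cutting along it produces two shorter boundaries, or its boundary is so short that we can afford to remove a triangle. To make the cut unique we take a leftmost shortest path. Whether a path qualifies is a global question, but it is decided by $O(\sqrt n\log n)$ bits of information about each side, and we simply keep one counter for each value of these bits. Thus every sub-problem is a simple polygon and nothing is counted twice. The proof for triangulations consists of four short lemmas and uses no outside result beyond basic plane topology.

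Several ingredients are known from other contexts. The step of removing a triangle is that of~\cite{RS}. The fact that a disk without shortcuts has quadratically many vertices (Lemma~\ref{lem:short}) underlies the proof of the planar separator theorem by N.~Alon, P.~Seymour, and R.~Thomas~\cite{AST}; see~\cite{BW} for a sharper bound. The encoding of distances in Lemma~\ref{lem:few} is the unit-Monge argument of A.~Abboud, P.~Gawrychowski, S.~Mozes, and O.~Weimann~\cite{AGMW}. Making a minimum separator unique by pushing it to one side is standard, and was recently used to count graphs of bounded treewidth~\cite{ZWWCK}. The annotations for matchings and trees follow~\cite{ABCR,ABRS,MM}. To our knowledge, boundary distances have not been used before as the state of an algorithm for counting triangulations.

We fix notation and bound the length of boundaries without shortcuts in~\S~\ref{sec:prelim}. The algorithm for triangulations is described in~\S~\ref{sec:algo} and analyzed in~\S~\ref{sec:proof}. Matchings and spanning trees follow in~\S~\ref{sec:other}, and~\S~\ref{sec:concl} concludes.

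\section{Preliminaries}\label{sec:prelim}

We assume that $P$ is not contained in a line, as otherwise the problem is trivial. Since the convex hull $\Conv(P)$ may have many vertices, we enclose it in the interior of a triangle $Q^*$. Let $P^+$ consist of $P$ and the three corners of $Q^*$, numbered arbitrarily, and put $m=n+3$.

An \emph{edge} is a segment that joins two points of $P^+$ and contains no third one. A \emph{polygon} is a closed region $Q$ bounded by a simple cycle $\partial Q$ of edges. We write $|Q|$ for the length of this cycle and $v_0,v_1,\dots$ for its vertices in counterclockwise order, starting with the smallest, with indices taken modulo $|Q|$. We call $Q$ \emph{small} if $|Q|\le K:=4\sqrt m+1$. An \emph{empty triangle} is a polygon that contains only three points of $P^+$. A \emph{triangulation} of $Q$ is a subdivision of $Q$ into empty triangles, its \emph{faces}. We regard it as a plane graph on $P^+\cap Q$.

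Fix one triangulation of the ring between $\partial Q^*$ and $\Conv(P)$. An empty triangle is \emph{allowed} if it is a face of this fixed triangulation or lies in $\Conv(P)$. A triangulation of a polygon is \emph{admissible} if all its faces are allowed. The admissible triangulations of $Q^*$ are then in bijection with the triangulations of $P$.

A \emph{cut} of $Q$ is a simple directed path $\gamma$ of edges that has its two ends on $\partial Q$ and otherwise runs in the interior of $Q$. It splits $Q$ into two polygons, its \emph{left side} $Q_1$ and its \emph{right side} $Q_2$. The triangulations of $Q$ containing $\gamma$ are exactly the unions $T_1\cup T_2$ of triangulations of $Q_1$ and $Q_2$.

The length of a path is always its number of edges, and $d_G$ denotes distance in a graph $G$. A \emph{shortcut} of a triangulation $T$ of $Q$ is an ordered pair $(s,t)$ of vertices of $\partial Q$ with $d_T(s,t)<d_{\partial Q}(s,t)$.

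\begin{lemma}\label{lem:short}
If $Q$ has a triangulation $T$ without shortcuts, then $|Q|<4\sqrt m$.
\end{lemma}

\begin{proof}
Let the \emph{level} of a vertex be its distance from $v_0$ in $T$. Put $r=\lfloor |Q|/4\rfloor$, fix $1\le j\le r$, and mark the edges of $T$ that join level $j-1$ to level $j$. Every face has zero or two marked edges. As there is no shortcut, $\partial Q$ has exactly two, namely $v_{j-1}v_j$ and $v_{-j+1}v_{-j}$. Hence a strip of faces, glued along marked edges, leads from the first of these to the second. The level-$j$ ends of consecutive marked edges of the strip are equal or adjacent, so level $j$ contains a path from $v_j$ to $v_{-j}$. This path has at least $2j+1$ vertices, because $d_T(v_j,v_{-j})=d_{\partial Q}(v_j,v_{-j})=2j$. Summing over the levels, $m\ge 1+3+\dots+(2r+1)=(r+1)^2>|Q|^2/16$.
\end{proof}

\section{Counting triangulations}\label{sec:algo}

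We single out one cut in every triangulation, so that the triangulations of a polygon can be counted by multiplying and adding counts for smaller polygons.

Call a path \emph{tight} in a graph if it is the only shortest path between its ends. Subpaths of a tight path are tight. Let $T$ be a triangulation of $Q$, let $\gamma\subseteq T$ be a cut, and let $T_1$ be the part of $T$ on its left side. We call $\gamma$ \emph{canonical} in $T$ in the following two cases.
\begin{enumerate}
\item[(a)] $T$ has a shortcut. Let $(s,t)$ be the shortcut that minimizes $d_T(s,t)$, with ties broken lexicographically. We require that $\gamma$ runs from $s$ to $t$, has length $d_T(s,t)$, and is tight in $T_1$.
\item[(b)] $T$ has no shortcut. We require that $\gamma$ is a path $v_0wv_1$ for which the triangle $v_0wv_1$ is empty.
\end{enumerate}

\begin{lemma}\label{lem:cut}
Let $Q$ be a small polygon that is not an empty triangle. Every triangulation $T$ of $Q$ has exactly one canonical cut, and both sides of this cut are small.
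\end{lemma}

\begin{proof}
Suppose first that $T$ has no shortcut. Then every edge of $T$ between two vertices of $\partial Q$ belongs to $\partial Q$. Let $v_0wv_1$ be the face at $v_0v_1$. If $w$ were on $\partial Q$, this face would be all of $Q$. So the path $v_0wv_1$ is a cut, and it is the only canonical one. Its sides have $3$ and $|Q|+1$ boundary edges, so they are small by Lemma~\ref{lem:short}.

Now let $(s,t)$ be as in~(a). A shortest $s$-$t$ path has no inner vertex $x$ on $\partial Q$. Otherwise
\[
d_T(s,x)+d_T(x,t)=d_T(s,t)<d_{\partial Q}(s,t)\le d_{\partial Q}(s,x)+d_{\partial Q}(x,t),
\]
and $(s,x)$ or $(x,t)$ would be a shortcut of smaller distance. The path is not a single edge of $\partial Q$ either. So every shortest $s$-$t$ path is a cut. It is shorter than both arcs of $\partial Q$ between $s$ and $t$, so each of its sides has fewer than $|Q|$ boundary edges and is small.

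Choose a shortest $s$-$t$ path whose left side has minimum area. A second shortest $s$-$t$ path within this side would have a smaller left side, so the chosen path is canonical.

Finally, let $\gamma$ and $\gamma'$ be canonical. If $\gamma'$ entered the interior of the left side of $\gamma$, it would enter and leave through two vertices of $\gamma$. This would give a second shortest path between them in $T_1$, although $\gamma$ is tight in $T_1$. Hence $\gamma'$, and with it the right side of $\gamma'$, lies in the right side of $\gamma$. By symmetry the two right sides are equal, and $\gamma=\gamma'$.
\end{proof}

The \emph{signature} $\sigma(T)$ of a triangulation $T$ of $Q$ records the two things that the definition of a canonical cut asks about:
\begin{itemize}
\item the distances $d_T(u,v)$ for all vertices $u,v$ of $\partial Q$, and
\item the set of paths in $\partial Q$ that are tight in $T$.
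\end{itemize}

\paragraph{The algorithm.}
For every small polygon $Q$, in order of increasing area, we build a table indexed by signatures. The entry for $\sigma$ will hold the number $N(Q,\sigma)$ of admissible triangulations of $Q$ with signature $\sigma$, together with one of them, the \emph{representative}. There is no entry if this number is zero.
\begin{enumerate}
\item If $Q$ is an empty triangle, its table has a single entry with count $1$ if $Q$ is allowed, and no entry otherwise.
\item If not, go through all cuts $\gamma$ of $Q$ with small sides $Q_1,Q_2$, and through all pairs of entries $\sigma_1,\sigma_2$ in the tables of these sides. Let $T$ be the union of the two representatives. If $\gamma$ is canonical in $T$, add $N(Q_1,\sigma_1)\cdot N(Q_2,\sigma_2)$ to the count for $\sigma(T)$. If that entry is new, make $T$ its representative.
\end{enumerate}
The output is the sum of the counts in the table of $Q^*$.

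\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

This section proves the theorem for triangulations. We have to show that a representative behaves like every other triangulation with its signature, and that there are few signatures.

\subsection{Correctness}\label{sec:correct}

\begin{lemma}\label{lem:glue}
Fix a cut of $Q$ with sides $Q_1,Q_2$. For triangulations $T_1$ of $Q_1$ and $T_2$ of $Q_2$, the signature of $T_1\cup T_2$ depends only on $\sigma(T_1)$ and $\sigma(T_2)$.
\end{lemma}

\begin{proof}
We may exchange one side at a time. So let $\sigma(T_1')=\sigma(T_1)$, and compare $T=T_1\cup T_2$ with $T'=T_1'\cup T_2$.

Let $\pi'$ be any shortest path in $T'$ between two vertices $u,v$ of $\partial Q$. It is a concatenation of edges of $T_2$ and of shortest paths $\rho'$ of $T_1'$ with both ends on $\partial Q_1$. Replace each $\rho'$ by a shortest path $\rho$ of $T_1$ with the same ends. This gives a walk $\pi$ in $T$ of the same length as $\pi'$. Thus $d_T(u,v)\le d_{T'}(u,v)$, and by symmetry equality holds.

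Suppose now that some $u$-$v$ path in $\partial Q$ is tight in $T$. This path must be $\pi$. Then each $\rho$ is tight in $T$, hence in $T_1$, and lies in $\partial Q\cap Q_1\subseteq\partial Q_1$. So $\rho$ is also tight in $T_1'$, which forces $\rho'=\rho$. Therefore $\pi'=\pi$, and as $\pi'$ was arbitrary, the path is tight in $T'$. The converse follows by symmetry.
\end{proof}

We now show by induction that all tables are correct. This is clear for empty triangles. For any other small polygon $Q$, Lemma~\ref{lem:cut} puts its admissible triangulations in bijection with the triples $(\gamma,T_1,T_2)$ in which $\gamma$ is a cut with small sides, $T_1$ and $T_2$ are admissible triangulations of the sides, and $\gamma$ is canonical in $T_1\cup T_2$.

Fix $\gamma$ and the signatures $\sigma_1,\sigma_2$ of $T_1,T_2$. By Lemma~\ref{lem:glue} this fixes $\sigma(T_1\cup T_2)$. It also fixes whether $\gamma$ is canonical, since (a) and (b) refer only to $\gamma$ itself, to the boundary distances of $T_1\cup T_2$, and to the tightness of the path $\gamma\subseteq\partial Q_1$ in $T_1$. So either all $N(Q_1,\sigma_1)\cdot N(Q_2,\sigma_2)$ pairs $(T_1,T_2)$ form such a triple, and their unions share one signature, or none of them does. Step~2 finds out which by testing one pair. Hence the table of $Q$ is correct, and the output is the number of triangulations of $P$.

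\subsection{Running time}\label{sec:time}

\begin{lemma}\label{lem:few}
The triangulations of a polygon $Q$ with $|Q|=k$ have at most $k^{3k}$ different signatures.
\end{lemma}

\begin{proof}
Let $T$ be a triangulation of $Q$ and $d=d_T$. For each $i$ consider the sequence
\[
f_i(j)=d(v_{i+1},v_j)-d(v_i,v_j),\qquad j=i+1,\dots,i+k.
\]
Its values lie in $\{-1,0,1\}$, it starts with $-1$, and it ends with $1$. For $i<j<i+k$ the vertices $v_i,v_{i+1},v_j,v_{j+1}$ appear in this order around $\partial Q$, so a shortest $v_i$-$v_j$ path and a shortest $v_{i+1}$-$v_{j+1}$ path share a vertex. Exchanging their tails there gives
\[
d(v_i,v_{j+1})+d(v_{i+1},v_j)\le d(v_i,v_j)+d(v_{i+1},v_{j+1}),
\]
that is, $f_i(j)\le f_i(j+1)$. So $f_i$ is determined by how often it takes the values $-1$ and $1$, which leaves at most $k^2$ possibilities. Together with $d(v_j,v_j)=0$, the $k$ sequences determine all boundary distances.

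The tight paths in $\partial Q$ are determined by giving, for each $i$, the length of the longest tight path of the form $v_iv_{i+1}v_{i+2}\cdots$. This leaves at most $k$ further possibilities for each $i$.
\end{proof}

A small polygon is given by a sequence of at most $K$ points, so there are $m^{O(K)}$ of them, and a cut with small sides is given by its two sides. By Lemma~\ref{lem:few} every table has at most $K^{3K}$ entries. For each pair of entries, computing $\sigma(T)$ and testing whether $\gamma$ is canonical takes polynomial time by breadth-first search, and all counts have polynomially many bits. The total time is $m^{O(K)}=2^{O(\sqrt n\log n)}$. This proves Theorem~\ref{thm:main} for triangulations.

\section{Extension to other crossing-free structures}\label{sec:other}

As in~\cite{ABCR,ABRS,MM}, we complete each structure to a unique triangulation and describe it by labels that can be checked locally.

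Suppose that every point of $P^+$ has a list of polynomially many possible \emph{labels}. Suppose also that we have a polynomial-time \emph{test} that looks at an edge, the labels of its ends, and the two faces incident to it. An admissible triangulation of a polygon, together with a label for each of its vertices, is \emph{legal} if all its inner edges pass the test.

\begin{lemma}\label{lem:labels}
The legal labeled triangulations of $Q^*$ can be counted in time $2^{O(\sqrt n\log n)}$.
\end{lemma}

\begin{proof}
Extend the signature by the label of each boundary vertex and the face at each boundary edge. This multiplies the number of signatures of a small polygon by $m^{O(K)}$. Labeled triangulations of the two sides of a cut $\gamma$ form a legal one if and only if both are legal, their labels agree on $\gamma$, and the edges of $\gamma$ pass the test. The last two conditions depend only on the two extended signatures, and so does the extended signature of the union. So in Step~1 we give an allowed triangle one entry for each labeling, and in Step~2 we skip the pairs that violate one of these two conditions. The arguments of~\S~\ref{sec:correct} and~\S~\ref{sec:time} then apply unchanged.
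\end{proof}

An inner edge of a triangulation is \emph{locally Delaunay} if the circumcircle of one incident face does not enclose the third corner of the other. We use the following classical fact~\cite{LL,Chew}, see also~\cite[Chapter~2]{CDS}.

\begin{quote}
\textbf{Constrained Delaunay triangulations.} If no four points of $P$ are cocircular, then every crossing-free set $S$ of edges on $P$ is contained in exactly one triangulation of $P$ whose inner edges outside $S$ are all locally Delaunay.
\end{quote}

We may assume that no four points are cocircular.\footnote{A non-singular linear map preserves crossing-free structures, so the ellipses of the form $q_\lambda=x^2+\lambda xy+\lambda^2y^2$, $\lambda\ne0$, may take the place of circles. Four points, no three of them collinear, lie on such an ellipse only if the determinant with rows $(1,x,y,q_\lambda(x,y))$ vanishes. This determinant has degree at most two in $\lambda$, and it is not identically zero because some conic passes through exactly three of the four points. So one of $\lambda=1,\dots,n^4$ works for all quadruples.} The label of each $v\in P$ will contain a \emph{pointer} $p(v)\in P$ such that $p(v)=v$ or the segment $v\,p(v)$ is an edge. The three corners of $Q^*$ have a single label each, with $p(v)=v$. Let $S_p$ be the set of edges $v\,p(v)$ with $p(v)\ne v$. The test for an edge $uv$ with faces $\Delta,\Delta'$ includes two conditions:
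\begin{enumerate}
\item[(i)] Neither $u\,p(u)$ nor $v\,p(v)$ meets the interior of $\Delta$ or $\Delta'$.
\item[(ii)] If $\Delta,\Delta'\subseteq\Conv(P)$, $p(u)\ne v$, and $p(v)\ne u$, then $uv$ is locally Delaunay.
\end{enumerate}
Let $T$ be an admissible triangulation of $Q^*$. An edge $v\,p(v)$ that is not in $T$ leaves $v$ through the interior of a face. So (i) holds for all inner edges if and only if $S_p\subseteq T$. Given this, (ii) says that within $\Conv(P)$ the triangulation $T$ is the constrained Delaunay triangulation of $S_p$. Hence \emph{for each choice of pointers, exactly one $T$ satisfies (i) and (ii) if $S_p$ is crossing-free, and none does otherwise.} Since $S_p\subseteq T$, any further condition that we add to the test is checked on every edge of $S_p$.

\subsection{Counting matchings}

The label of $v$ is just $p(v)$, and we add the condition that $p(u)=v$ if and only if $p(v)=u$. This says that $p$ is an involution. Then $S_p$ is a matching, and each matching comes from exactly one involution, whose fixed points are the unmatched points. So Lemma~\ref{lem:labels} counts the crossing-free matchings of $P$. To count only the perfect ones, we remove the label $p(v)=v$ from the list of every $v\in P$.

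\subsection{Counting trees}

We use the parent and depth labels of~\cite{ABRS}. Fix a root $z\in P$ and give it the single label $(p(z),h(z))=(z,0)$. Every other $v\in P$ has the labels $(p(v),h(v))$ with $p(v)\ne v$ and $1\le h(v)<n$. We add the condition, for both directions of the edge $uv$, that $p(u)=v$ implies $h(u)=h(v)+1$.

Following pointers now decreases $h$, so it leads from every point of $P$ to $z$. Hence $S_p$ is connected and has at most $n-1$ edges. It is therefore a spanning tree, in which $p$ gives the parent and $h$ the depth. Conversely, each spanning tree arises from exactly one such labeling. So Lemma~\ref{lem:labels} counts the crossing-free spanning trees of $P$, and the proof of Theorem~\ref{thm:main} is complete.

\section{Conclusions}\label{sec:concl}

The over-counting in~\cite{ABRS} arises because a triangulation has many separators. We avoided it by cutting along a leftmost shortest path and storing in the tables the little information needed to recognize that path. The resulting algorithm is exact, and it is the same for all three types of structures. Its tables take $2^{O(\sqrt n\log n)}$ space, and we did not try to optimize the constant in the exponent. Since there can be $2^{\Theta(\sqrt n\log n)}$ small polygons, exact counting in time $2^{o(\sqrt n\log n)}$ would seem to need a different family of sub-problems.

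\end{document}
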